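# Singular directions for strong differentiation: all dimensions, non-negative functions, and an $L\log\log L$ zero–one law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karagulyan characterized the sets of directions in the plane in which the integral of a signed $L^1$ function can fail to be strongly differentiable. We extend the characterization to every dimension, with optimal integrability, and we prescribe the points of divergence together with the directions. In the plane we show that non-negative functions suffice, and that their sharp integrability threshold is $L\log\log L$. Below this threshold every $G_\delta$ set of directions occurs. For a non-negative function in $L\log\log L$, the singular directions form a set of zero or full measure.

## 1. Introduction

Let $n\ge2$. A *frame* is an unordered $n$-tuple of mutually orthogonal lines through the origin of $\mathbb R^n$. Frames form a compact metric space $\mathcal F$, the quotient of $O(n)$ by the signed permutations. For $n=2$ we identify $\mathcal F$ with $\mathbb R/\frac\pi2\mathbb Z$. Let $\mathcal R_s$ be the family of open boxes with edges parallel to the frame $s$. Put
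$$A_Rf=\frac1{|R|}\int_Rf,\qquad \overline D_sf(x)=\limsup_{x\in R\in\mathcal R_s,\ \operatorname{diam}R\to0}A_Rf,$$
and write $D_sf(x)$ for the limit when it exists.

Suppose that $D_sf=f$ a.e. for every $s\notin S$. Then $S$ is the *$R$-set* of $f$ if $\overline D_sf=+\infty$ a.e. for every $s\in S$. It is the *$WR$-set* of $f$ if $\overline D_sf=+\infty$ on a set of positive measure for every $s\in S$.

### Previous results

Jessen, Marcinkiewicz and Zygmund [JMZ] proved that $D_sf=f$ a.e., for each $s$, whenever $f$ is locally in $L\log^{n-1}L$. Answering a question of Zygmund, Marstrand [M] showed that $\mathcal F$ itself is an $R$-set in the plane. This has been extended to all dimensions and to Orlicz classes; see [O3] and the references there.

Lepsveridze [L] separated any two planar directions by a non-negative function. Oniani [O1] posed the problem of characterizing $R$-sets. He proved that planar $R$-sets are $G_\delta$ and that countable $G_\delta$ sets are $R$-sets. In [O2] he obtained $R$-sets other than $\varnothing$ and $\mathcal F$ in higher dimensions. The strongest characterization I know of is the following.

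> **Theorem (Karagulyan [K]).** For $n=2$, the $R$-sets of functions in $L^1$ are exactly the $G_\delta$ sets, and the $WR$-sets are exactly the $G_{\delta\sigma}$ sets.

Its proof is planar and relies on cancellation between positive and negative values. Later work of Chubinidze and Oniani [C, OC] concerns general translation-invariant bases. The $R$-sets of non-negative functions are called $R^+$-sets in [C]. I know of no earlier characterization of $R^+$-sets, or of $R$-sets for $n\ge3$.

### New results

Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is non-decreasing with $\Phi(0)=0$, and
$$\Phi(L)=\Big\{f\in L^1(\mathbb R^n):\int\Phi(|f|)<\infty\Big\}.$$
We say that $f$ *realizes* a set $G\subset\mathbb R^n\times\mathcal F$ if, for **every** $s$ and almost every $x$,
$$\overline D_sf(x)=+\infty\ \text{ when }(x,s)\in G,\qquad D_sf(x)=f(x)\ \text{ when }(x,s)\notin G.$$

**Theorem 1.** *Let $G\subset\mathbb R^n\times\mathcal F$ be a $G_\delta$ set.*

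*(a) If $n\ge2$ and $\displaystyle\liminf_{t\to\infty}\frac{\Phi(t)}{t\log^{n-1}t}=0$, then some $f\in\Phi(L)$ realizes $G$.*

*(b) If $n=2$ and $\displaystyle\liminf_{t\to\infty}\frac{\Phi(t)}{t\log\log t}=0$, then some non-negative $f\in\Phi(L)$ realizes $G$.*

**Theorem 2 (zero–one law).** *Let $f\ge0$ on $\mathbb R^2$, and suppose that $f\log\log(e^e+f)$ is locally integrable. There is a measurable set $E\subset\mathbb R^2$ such that, for almost every $s$,*
$$\overline D_sf=+\infty\ \text{ a.e. on }E,\qquad D_sf=f\ \text{ a.e. off }E.$$

**Corollary 3.** *For $\Phi$ as in Theorem 1(a), the $R$-sets of functions in $\Phi(L)$ are exactly the $G_\delta$ subsets of $\mathcal F$, and the $WR$-sets are exactly the $G_{\delta\sigma}$ subsets. For $n=2$ and $\Phi$ as in Theorem 1(b), the same holds for non-negative functions in $\Phi(L)$. In each case the condition on $\Phi$ is necessary.*

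*Proof.* Let $O_m$ be the set of $(x,s)$ for which some $R\in\mathcal R_s$ containing $x$ has $\operatorname{diam}R<1/m$ and $A_Rf>m$. These sets are open and decrease to $\{(x,s):\overline D_sf(x)=+\infty\}$. That set is therefore always $G_\delta$, which explains the hypothesis of Theorem 1.

By Fatou's lemma, $u_{j,m}(s)=|\{x\in B(0,j):(x,s)\in O_m\}|$ is lower semicontinuous. As in [O1, K], an $R$-set equals $\bigcap_{j,m}\{u_{j,m}>|B(0,j)|-1/m\}$ and a $WR$-set equals $\bigcup_j\bigcap_m\{u_{j,m}>1/j\}$. So they have the stated types.

Conversely, if $S$ is $G_\delta$, apply Theorem 1 to $\mathbb R^n\times S$. If $S=\bigcup S_i$ with each $S_i$ of type $G_\delta$, apply it to $\bigcup B_i\times S_i$, where the $B_i$ are disjoint open balls.

If the condition in (a) fails, only the empty set occurs, by [JMZ]. If the condition in (b) fails, Theorem 2 shows that non-negative functions give only sets of zero or full measure. ∎

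The characterization for non-negative functions in dimension $n\ge3$ is not settled here.

Section 2 reduces Theorem 1 to the construction of bounded building blocks, which are supplied in Sections 3 and 4. Section 5 proves Theorem 2 and is independent of Sections 2–4.

### Notation

We write $\|\sigma\|$ for the mass of a positive measure, and identify functions with the measures they define. Let $M$ be the uncentered Hardy–Littlewood maximal operator on $\mathbb R$, taken over open intervals. For a finite positive measure $\sigma$ and $\tau>0$,
$$\sigma(\{M\sigma>\tau\})\le\tau\,|\{M\sigma>\tau\}|\le2\|\sigma\|.\tag{1}$$
The right inequality is the usual weak type bound. For the left one, a component $I$ of $\{M\sigma>\tau\}$ cannot satisfy $\sigma(I)>\tau|I|$, since a slightly larger interval would then do so too.

In the plane, put $u(\alpha)=(\cos\alpha,\sin\alpha)$ and $x^\alpha=x\cdot u(\alpha+\frac\pi2)$. The image of a measure $\sigma$ under $x\mapsto x^\alpha$ is denoted by $\sigma^\alpha$. It is the projection of $\sigma$ along the direction $\alpha$.

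## 2. From blocks to functions

Put
$$M_s^+g(x)=\sup_{x\in R\in\mathcal R_s}A_Rg,\qquad M_sg(x)=\sup_{x\in R\in\mathcal R_s}|A_Rg|.$$
Let $\varnothing\ne K\subset U\subset\mathcal F$, with $K$ compact and $U$ open, and let $0<\varepsilon<1$. A *$(K,U,\varepsilon)$-block* is a measurable function $g$, together with numbers $H,v,V>0$, such that:

- **(B0)** $|g|\le H$, and $g$ vanishes outside a finite union $Z(g)$ of closed balls whose volumes sum to $v$;
- **(B1)** $|\{M_s^+g>1/\varepsilon\}|\ge V$ for all $s\in K$;
- **(B2)** $|\{M_sg>\varepsilon\}|\le\varepsilon V$ for all $s\notin U$;
- **(B3)** $v\,(H+\Phi(2H))\le\varepsilon V$.

Note that (B1) forces $H>1/\varepsilon>1$. Call $(K,U)$ *admissible* if such blocks exist for every $\varepsilon$.

**Proposition 4.** *Suppose that every open neighbourhood $U$ of every frame contains a compact neighbourhood $K$ of that frame with $(K,U)$ admissible. Then every $G_\delta$ set $G\subset\mathbb R^n\times\mathcal F$ is realized by some $f\in\Phi(L)$. If the blocks are non-negative, so is $f$.*

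As in [M, K], we superpose copies of blocks at widely separated scales. To control long thin boxes without cancellation, we place the copies on a curved lattice.

**Lemma 5.** *There are sets $\Lambda_r\subset\mathbb R^n$, $r>0$, with the following properties.*

*(i) Distinct points of $\Lambda_r$ are at least $r$ apart, and every point of $\mathbb R^n$ is within $2\sqrt n\,r$ of $\Lambda_r$.*

*(ii) Fix a bounded set $Q$, a closed ball $B$ and $\delta>0$. For all sufficiently small $r$ and every segment $I$,*
$$\operatorname{length}\big(I\cap((\Lambda_r\cap Q)+rB)\big)\le2|B|\operatorname{length}(I)+\delta.$$

*Proof.* Choose $w\in\mathbb R^n$ with rationally independent coordinates and $|w|\le\frac12$. The map $\Psi(x)=x+w\sqrt{1+|x|^2}$ is a bijection of $\mathbb R^n$ that changes distances by factors in $[\frac12,\frac32]$. So $\Lambda_r=\Psi^{-1}(2r\mathbb Z^n)$ satisfies (i).

For (ii), after translating and shortening $I$, we may assume that $B$ is centred at $0$ and that $I$ lies in a fixed ball. Choose a $\mathbb Z^n$-periodic trigonometric polynomial $\psi\ge0$ with $\psi\ge1$ on $\mathbb Z^n+B$ and mean at most $2|B|$. The length in question is at most $\int_I\psi(\Psi(x)/2r)$.

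For $m\in\mathbb Z^n\setminus\{0\}$ we have $m\cdot w\ne0$, and the Hessian of $\sqrt{1+|x|^2}$ is positive definite. Hence the second derivative of $m\cdot\Psi$ along $I$ is bounded away from zero, uniformly in $I$. By van der Corput's lemma, each non-constant term of $\psi$ contributes $O(r^{1/2})$, uniformly in $I$. ∎

By (i), there is $c_0=c_0(n)\in(0,1)$ such that, for every bounded open $Y$, every ball $Q$, and all sufficiently small $r$,
$$\#\{p\in\Lambda_r:B(p,r/2)\subset Y\}\ge2c_0|Y|r^{-n},\qquad\#(\Lambda_r\cap Q)\le C|Q|r^{-n}.\tag{2}$$
In this section $C$ depends only on $n$.

*Proof of Proposition 4.* We may assume $G\neq\varnothing$.

**Step 1: decomposition of $G$.** There are open balls $Q_t$ and admissible pairs $(K_t,U_t)$, $t\ge1$, such that

- each point of $G$ lies in $Q_t\times K_t$ for infinitely many $t$;
- each point outside $G$ lies in $2Q_t\times U_t$ for only finitely many $t$.

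Here $2Q$ is the concentric double of $Q$. To see this, write $G=\bigcap G_m$ with $G_m$ open and decreasing. Exhaust $G_m$ by compact sets $F_i\subset\operatorname{int}F_{i+1}$, with $F_0=F_{-1}=\varnothing$. Cover $F_i\setminus\operatorname{int}F_{i-1}$ by finitely many products $Q\times\operatorname{int}K$, where $(K,U)$ is admissible and $2Q\times U\subset G_m\setminus F_{i-2}$. Enumerate all these products, over all $m$ and $i$.

**Step 2: choice of blocks.** Choose $\kappa_t\ge1$ with $e^{-\kappa_t}|Q_t|\le2^{-t}$. Successively choose $\varepsilon_t$ and $(K_t,U_t,\varepsilon_t)$-blocks $(g_t,H_t,v_t,V_t)$ so that
$$\varepsilon_t\kappa_t(1+|Q_t|)\le2^{-t},\qquad H_t\ge2H_{t-1}.$$
The second condition holds once $\varepsilon_t$ is small, since $H_t>1/\varepsilon_t$. Dilation multiplies $v_t$ and $V_t$ by the same factor and preserves (B0)–(B3). So we may assume $Z(g_t)\subset B(0,\rho_t)$, where $20\sqrt n\,H_t\rho_t\le\varepsilon_t$.

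Let $X$ be any $r$-separated set, and let $F=\sum_{p\in X}g_t((\cdot-p)/r)$. A segment of length $l$ meets at most $1+2l/r$ of the balls $B(p,\rho_tr)$. If $l\ge r/(8\sqrt n)$, the mean of $|F|$ on it is therefore at most $2\rho_tH_t(8\sqrt n+2)\le\varepsilon_t$. Slicing a box parallel to its longest edge gives
$$A_R|F|\le\varepsilon_t\quad\text{for every box $R$ with }\operatorname{diam}R\ge r/8.\tag{3}$$
Smaller boxes meet at most one of these balls, so
$$\{M_sF>\varepsilon_t\}\subset X+r\{M_sg_t>\varepsilon_t\}.\tag{4}$$
Also, (3) gives $\{M_sg_t>\varepsilon_t\}\subset B(0,\frac14)$, and hence $V_t<1$.

The set $\{(x,s):M_s^+g_t(x)>1/\varepsilon_t\}$ is open and $K_t$ is compact. So there are finitely many compact sets $C_{t,i}\subset B(0,\frac14)$, each of measure at least $V_t/2$, such that for every $s\in K_t$ one of them lies in $\{M_s^+g_t>1/\varepsilon_t\}$.

Divide the positive integers into consecutive intervals $J_t$ with $\#J_t=\lceil\kappa_t/(c_0V_t)\rceil$. Then
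$$\sum_t\sum_{k\in J_t}\varepsilon_tV_t(1+|Q_t|)<\infty.\tag{5}$$

**Step 3: construction.** We choose $L_1,r_1,L_2,r_2,\dots$ in this order. We require that $r_k<L_k$, that $L_{k+1}\le L_k/2$, and that $L_k$ be less than the radius of $Q_t$ when $k\in J_t$. For $k\in J_t$ define
$$Y_k=Q_t\setminus\bigcup_{j\in J_t,\,j<k}Z_j,\qquad X_k=\{p\in\Lambda_{r_k}:B(p,r_k/2)\subset Y_k\},$$
$$Z_k=X_k+r_kZ(g_t),\qquad f_k=\sum_{p\in X_k}g_t\big((\cdot-p)/r_k\big).$$
Take $r_k$ so small that $\#X_k\le C|Q_t|r_k^{-n}$ and the next two conditions hold.

First,
$$A_R|f_k|\le3H_tv_t\le3\varepsilon_tV_t\quad\text{for every box with }\operatorname{diam}R\ge L_k.\tag{6}$$
This is possible by Lemma 5(ii), applied to each ball of $Z(g_t)$ and to segments of length at least $L_k/\sqrt n$.

Second, for every $i$, the set $X_k+r_kC_{t,i}$ covers at least the fraction $c_0V_t$ of the open set
$$Y_k\setminus\bigcup_{j\in J_t,\,j<k}(X_j+r_jC_{t,i}).$$
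This is possible by (2).

Then take $L_{k+1}$ so small that the closed $L_{k+1}$-neighbourhood $Z_k^*$ of $Z_k$ satisfies
$$|Z_k^*|\le C|Q_t|v_t.\tag{7}$$
Iterating the second condition through $J_t$ gives, for every $i$,
$$\Big|Q_t\setminus\bigcup_{k\in J_t}\big(Z_k\cup(X_k+r_kC_{t,i})\big)\Big|\le(1-c_0V_t)^{\#J_t}|Q_t|\le2^{-t}.\tag{8}$$

Put $f=\sum f_k$. By (B3), (5) and (7), the series converges absolutely in $L^1$, and almost every $x$ lies in only finitely many $Z_k^*$. The sets $Z_k$, $k\in J_t$, are disjoint. So if $t$ is the last index with $x\in\bigcup_{k\in J_t}Z_k$, then $|f(x)|\le H_1+\dots+H_t\le2H_t$. Therefore
$$\int\Phi(|f|)\le\sum_t\sum_{k\in J_t}\Phi(2H_t)|Z_k|<\infty.$$

**Step 4: each small box sees one term.** Fix $s$. For almost every $x$ there is $k_0$ such that $x\notin Z_k^*$ for all $k>k_0$, and $D_s(f_1+\dots+f_{k_0})(x)=f(x)$. The latter follows from [JMZ], since finite sums of the $f_k$ are bounded.

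For a small box $R\in\mathcal R_s$ containing such an $x$, define $k=k(R)$ by $L_{k+1}\le\operatorname{diam}R<L_k$. If $k_0<j<k$, then $R$ misses $Z_j$, because $\operatorname{diam}R<L_{j+1}$. The terms with $j>k$ contribute $o(1)$ in total, by (5) and (6). Hence
$$A_Rf=f(x)+A_Rf_{k(R)}+o(1)\qquad(\operatorname{diam}R\to0).\tag{9}$$

*Convergence.* If $s\notin U_t$ and $k\in J_t$, then (4) and (B2) give $|\{M_sf_k>\varepsilon_t\}|\le C|Q_t|\varepsilon_tV_t$. By (5), almost every $x$ lies in only finitely many of these sets.

Now let $(x,s)\notin G$. For large $t$, either $s\notin U_t$ or $x\notin2Q_t$. For a box $R\ni x$ with $k(R)\in J_t$, the first case gives $|A_Rf_{k(R)}|\le\varepsilon_t$. In the second case $R$ misses $Q_t$, so $A_Rf_{k(R)}=0$. By (9), $D_sf(x)=f(x)$.

*Divergence.* For each $t$ with $s\in K_t$, choose $i$ with $C_{t,i}\subset\{M_s^+g_t>1/\varepsilon_t\}$. By (8) and the Borel–Cantelli lemma, for almost every $x$ with $(x,s)\in G$ there are infinitely many such $t$ with $x\in X_k+r_kC_{t,i}$ for some $k\in J_t$.

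For such a $k$, one of the copies making up $f_k$ has mean greater than $1/\varepsilon_t$ on a box $R\in\mathcal R_s$ containing $x$. Applying (3) to that copy gives $\operatorname{diam}R<r_k/8<L_k$. So $R$ meets no other copy, and $A_Rf_k>1/\varepsilon_t$. When $k>k_0$ we also have $\operatorname{diam}R\ge L_{k+1}$, since $R$ meets $Z_k$ and $x\notin Z_k^*$. Thus $k(R)=k$, and (9) gives $\overline D_sf(x)=+\infty$. ∎

## 3. Signed blocks: proof of Theorem 1(a)

We show that every pair $K\subset U$, with $K$ non-empty and compact and $U$ open, is admissible. Put
$$\|h\|_s=\sup_{R\in\mathcal R_s}\Big|\int_Rh\Big|.$$
This is lower semicontinuous in $s$. It is invariant under translations and $L^1$-normalized dilations of $h$.

**Lemma 6.** *For every $\eta>0$ there is a bounded function $h$, supported in the unit ball, with $\int h=0$ and*
$$\|h\|_s>\tfrac12\quad(s\in K),\qquad\|h\|_s\le\eta\quad(s\notin U).$$

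*Proof.* We first treat a single frame $s_0\in K$, and use its coordinates. For $0<\tau<1$ let
$$h_\tau(x)=\prod_{j=1}^n\tau^{-j}\operatorname{sign}(x_j)\mathbf 1_{\{|x_j|<\tau^j\}}.$$
Then $\int h_\tau=0$, $\|h_\tau\|_{L^1}=2^n$ and $\int_{(0,1)^n}h_\tau=1$.

We claim that $\int_Rh_\tau\to0$ as $\tau\to0$, for each box $R$ whose frame is not $s_0$. Let $e_1',\dots,e_n'$ be its unit edge directions, and let $j(i)$ be the index of the first non-zero coordinate of $e_i'$. Substitute $x_j=\tau^jy_j$. The indicator of a half-space $\{\pm x\cdot e_i'>c\}$ then converges for a.e. $y$ to a function of $y_{j(i)}$ alone, which is constant if $c\ne0$.

If $i\mapsto j(i)$ were onto, then after reordering the $e_i'$ would form a triangular orthogonal matrix. Such a matrix is diagonal, which would make the frame equal to $s_0$. So the limit of the indicator of $R$ is independent of some $y_j$. Its integral against $\prod\operatorname{sign}y_j$ over $(-1,1)^n$ vanishes, and the claim follows by dominated convergence.

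To compute $\|h_\tau\|_s$ for $s\notin U$, it suffices to use the boxes $O\prod(a_j,b_j)$, where $O\in O(n)$ has frame outside $U$ and $-n\le a_j\le b_j\le n$. These parameters form a compact space $\mathcal X$. The integrals of $h_{1/m}$ over these boxes form a bounded sequence in $C(\mathcal X)$ that tends to zero pointwise, and hence weakly. By Mazur's lemma, some finite convex combination $h'$ of the $h_{1/m}$ satisfies $\|h'\|_s\le\eta/(2n^2)$ for all $s\notin U$. (This is an abstract form of the lacunary averaging in [K].) We still have $\int h'=0$ and $\|h'\|_{s_0}\ge1$.

By semicontinuity and compactness, there are finitely many such functions $h'_1,\dots,h'_m$ with $\max_i\|h'_i\|_s>\frac12$ for all $s\in K$. Choose distinct points $p_1,\dots,p_m$ in the open unit ball, no $n+1$ of them in a hyperplane. Translate and dilate $h'_i$ so that it is supported in a ball $B_i$ about $p_i$. If the radii are small enough, no hyperplane meets more than $n$ of these balls, and no cube circumscribed about one of them meets another.

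Let $h=\sum h_i'$. Intersecting a box with a parallel cube circumscribed about $B_i$ shows that $\|h\|_s\ge\|h_i'\|_s$. On the other hand, $\int_Rh_i'=0$ unless $B_i$ meets $\partial R$, and this happens for at most $2n^2$ indices. Thus $\|h\|_s\le\eta$ for $s\notin U$. ∎

Fix $\varepsilon$. We take $g=Th$, choosing first $\eta$ small and then $T$ large. We use the elementary asymptotic formula
$$\big|\{x\in(1,\infty)^d:x_1\cdots x_d<A\}\big|\sim\frac{A\log^{d-1}A}{(d-1)!}\qquad(A\to\infty).\tag{10}$$

**(B1).** Let $s\in K$, and use its coordinates. The indicator of a box is a.e. a signed sum of the indicators of $2^n$ translated orthants. So on some orthant the integral of $h$ exceeds $2^{-n-1}$ in absolute value. The integrals over the $2^n$ orthants with that vertex sum to zero, so one of them exceeds $2^{-2n-1}$. After reflecting coordinates, this orthant is $\prod(a_j,\infty)$. In view of the support of $h$, we may take $|a_j|\le1$.

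For $x\in(1,\infty)^n$, the box $\prod(a_j,2x_j)$ contains $x$ and gives
$$M_s^+g(x)\ge\frac{2^{-2n-1}T}{3^nx_1\cdots x_n}.$$
By (10), (B1) holds for large $T$ with $V=c_n\varepsilon T\log^{n-1}T$, where $c_n>0$ depends only on $n$.

**(B2).** Let $s\notin U$, use its coordinates, and suppose that $x\in R\in\mathcal R_s$ and $|A_Rg|>\varepsilon$. Since $R$ meets the unit ball, its $j$th edge has length at least $|x_j|/2$ whenever $|x_j|\ge2$.

If all $|x_j|\ge2$, then $\prod(|x_j|/2)\le|R|<\eta T/\varepsilon$. For large $T$, these points have measure at most $C_n(\eta/\varepsilon)T\log^{n-1}T$. For the other points we use
$$\varepsilon<T\|h\|_\infty\prod_{j:\,|x_j|\ge2}\frac4{|x_j|}.$$
This product has at most $n-1$ factors, so these points have measure $O_{h,\varepsilon}(T\log^{n-2}T)$. With $\eta=c_n\varepsilon^3/(2C_n)$, (B2) holds for large $T$.

**(B3).** Here $v=|B(0,1)|$ and $H=T\|h\|_\infty$. By hypothesis, $H+\Phi(2H)=o(T\log^{n-1}T)$ along some sequence $T\to\infty$.

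Proposition 4 now gives Theorem 1(a). ∎

## 4. Non-negative blocks: proof of Theorem 1(b)

The block is a Cantor-type set whose digit vectors rotate slowly. It is a dual form of the Perron tree in its digit formulation (see Keich [Ke]), and is related to Venetian blind constructions [F]. Taking the contraction ratio slightly below $\frac12$ makes the projections uniformly bounded in the good directions.

By rotation, it suffices to consider a neighbourhood $U$ of the frame $0$. Choose $0<\gamma\le\frac1{16}$ with $(-4\gamma,4\gamma)\subset U$, and let $K=[-\gamma,\gamma]$. Fix $\varepsilon$. For a large integer $N$ and $0\le j<N$, put
$$\beta_j=-\gamma+\frac{4\gamma j}N,\qquad q=\frac1{2(1+8/N)},\qquad w_j=q^ju(\beta_j).$$
For $\omega\in\{0,1\}^N$ let $z_\omega=\sum_j\omega_jw_j$, and define
$$g=2^N\sum_\omega\mathbf 1_{\overline B(z_\omega,2^{-N})}.$$
Then $g\ge0$ is supported in $B(0,3)$, $\int g=\pi$, and $v=\pi2^{-N}$.

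**Good directions.** Suppose that $\operatorname{dist}(\alpha,\pi\mathbb Z)\ge4\gamma$. The numbers $b_j=|\sin(\beta_j-\alpha)|$ satisfy $b_j\ge\gamma/2$, and so
$$b_{j+1}\le b_j+4\gamma/N\le(1+8/N)b_j.$$
Hence $a_j=|w_j^\alpha|=q^jb_j$ satisfies $a_{j+1}\le a_j/2$. If $\omega$ and $\omega'$ first differ at the index $j$, then
$$|z_\omega^\alpha-z_{\omega'}^\alpha|\ge a_j-\sum_{i>j}a_i\ge a_{N-1}\ge e^{-8}\gamma\,2^{-N}.$$
So a line in the direction $\alpha$ meets at most $m=1+2e^8/\gamma$ of the discs. It follows that $g\le m2^N$, and that the integral of $g$ along any such line is at most $2m$.

If $s\notin U$, this applies to both directions of $s$. A rectangle in $\mathcal R_s$ with longer side $l$ then has mean at most $2m/l$. Therefore
$$\{M_sg>\varepsilon\}\subset B(0,3+4m/\varepsilon)\qquad(s\notin U).\tag{11}$$
This ball does not depend on $N$.

**Bad directions.** Let $s\in K$, and put $i=\lfloor N(s+\gamma)/(4\gamma)\rfloor\le N/2$. Then
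$$\sum_{j\ge i}|w_j^s|\le\sum_{j\ge i}2^{-j}\,\frac{4\gamma(j-i+1)}N\le\frac{2^{-i}}N.$$
Group the discs according to $\omega_0,\dots,\omega_{i-1}$. We see that the projection $g^s$ is supported in $2^i$ intervals of total length at most $1/N+2^{1+i-N}$. This is at most $2/N$ for large $N$.

Let $0<\tau\le N$. Since $g^s\le\tau$ a.e. on $\{Mg^s\le\tau\}$, that set carries mass at most $2$. By (1),
$$|\{Mg^s>\tau\}|\ge(\pi-2)/\tau\ge1/\tau.$$
Use the coordinates $x_1=x\cdot u(s)$ and $x_2=x^s$. If $x_1>3$ and $Mg^s(x_2)>4x_1/\varepsilon$, then some rectangle $(-2x_1,2x_1)\times I$ containing $x$ has mean greater than $1/\varepsilon$. So for large $N$,
$$|\{M_s^+g>1/\varepsilon\}|\ge\int_3^{\varepsilon N/4}\frac{\varepsilon\,dx_1}{4x_1}\ge\frac\varepsilon8\log N=:V.$$
This is (B1). By (11), (B2) also holds for large $N$.

Finally, let $H\to\infty$ along a sequence on which $\Phi(2H)=o(H\log\log H)$. Define $N$ by $m2^N\le H<m2^{N+1}$. Then $g\le H$ and
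$$v(H+\Phi(2H))\le2\pi m\big(1+\Phi(2H)/H\big)=o(\log N).$$
This gives (B3), and Proposition 4 gives Theorem 1(b). ∎

## 5. The zero–one law

Dyadic squares are half-open. A square $P$ has side $\ell(P)$, centre $c_P$ and concentric triple $3P$. Directions $\alpha$ range over $[0,\pi)$, and $\mathcal R_\alpha$, $\overline D_\alpha$ refer to the frame containing $\alpha$. Put
$$\mathcal N\sigma(x,\alpha)=M\sigma^\alpha(x^\alpha).$$
For positive $\sigma$, this is the supremum of mass divided by width, over open strips in the direction $\alpha$ that contain $x$. For signed $\sigma$, the operator $M$ acts on $|\sigma^\alpha|$.

### 5.1. Two projection estimates

The first is a dyadic form of the energy method for projections [Ka].

**Lemma 7.** *Let $\tau=h\,dx$ be a finite positive measure carried by disjoint dyadic squares $Q_i$. Put $b=h-\sum_i(A_{Q_i}h)\mathbf 1_{Q_i}$. Then*
$$\int_0^\pi\|b^\alpha\|_2^2\,d\alpha\le C\sum_i\sum_{q\subset Q_i\ \mathrm{dyadic}}\frac{\tau(q)^2}{\ell(q)}.$$

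*Proof.* Call the double sum $\Sigma$. Expand $b=\sum_q\Delta_q$ into dyadic martingale differences. The expansion converges in $L^1$ when summed by generations. Each $\Delta_q$ is supported on $q$, has mean zero, and satisfies $\|\Delta_q\|_2\le2\tau(q)/\ell(q)$. For a Schwartz function $\psi$,
$$\|\psi-A_q\psi\|_{L^2(q)}^2\le\ell(q)^{-2}\iint_{q\times q}|\psi(y)-\psi(z)|^2\,dy\,dz.$$
Also $\sum_{q\ni y,z}\ell(q)^{-3}\le C|y-z|^{-3}$. By Cauchy–Schwarz and Plancherel,
$$\Big|\int b\psi\Big|^2\le C\Sigma\iint\frac{|\psi(y)-\psi(z)|^2}{|y-z|^3}\,dy\,dz=C'\Sigma\int|\xi||\widehat\psi(\xi)|^2d\xi.$$
By duality, $\int|\widehat b(\xi)|^2|\xi|^{-1}d\xi\le C\Sigma$. Since $\widehat{b^\alpha}(t)=\widehat b(tu(\alpha+\frac\pi2))$, polar coordinates finish the proof. ∎

The second estimate, in the spirit of Córdoba's overlap argument [Co], bounds the measure of the lines that are heavy for two separated measures.

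**Lemma 8.** *If the supports of two finite positive measures $\sigma_1,\sigma_2$ are at distance at least $d>0$, then*
$$\big|\{(t,\alpha):M\sigma_1^\alpha(t)>1,\ M\sigma_2^\alpha(t)>1\}\big|\le C\|\sigma_1\|\|\sigma_2\|/d.$$

*Proof.* Let $O_\alpha=\{M\sigma_1^\alpha>\frac13\}$. We first show that, for $z\in\operatorname{supp}\sigma_2$,
$$|\{\alpha:z^\alpha\in O_\alpha\}|\le C\|\sigma_1\|/d.\tag{12}$$
Let $\beta(y)\in\mathbb R/\pi\mathbb Z$ be the direction of $y-z$. Suppose that $z^\alpha\in I$ and $\sigma_1^\alpha(I)>|I|/3$. Every $y\in\operatorname{supp}\sigma_1$ with $y^\alpha\in I$ satisfies $d\,|\sin(\beta(y)-\alpha)|<|I|$. So the image measure $\beta_*\sigma_1$ gives mass more than $|I|/3$ to the arc of radius $2|I|/d$ about $\alpha$. Its maximal function on the circle therefore exceeds $d/12$ at $\alpha$. The weak type inequality gives (12).

Now let $(t,\alpha)$ lie in the set to be estimated. There are intervals $I_1,I_2\ni t$ with $\sigma_j^\alpha(I_j)>|I_j|$. By symmetry, it suffices to treat the points for which we can take $|I_2|\le|I_1|$. Then $I_2\subset3I_1\subset O_\alpha$, so $M(\mathbf 1_{O_\alpha}\sigma_2^\alpha)(t)>1$. For fixed $\alpha$, such $t$ have measure at most $2\sigma_2\{z:z^\alpha\in O_\alpha\}$, by (1). Integrate in $\alpha$ and use (12). ∎

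### 5.2. A criterion independent of the direction

The upper and lower derivatives are Borel functions of $(x,s)$. By Fubini's theorem, Theorem 2 therefore amounts to the following alternative for almost every $x$: either $D_sf(x)=f(x)$ for a.e. $s$, or $\overline D_sf(x)=\infty$ for a.e. $s$. This is a local statement, so we assume that $f$ has compact support.

Let $f^*$ be the dyadic maximal function of $f$, and let $\Omega=\{f^*>1\}$. It suffices to prove the alternative for a.e. $x\notin\Omega$, since we may then apply the result to $f/m$ for $m=1,2,\dots$. The set $\Omega$ is a disjoint union of maximal dyadic squares $Q_i$, with $1<A_{Q_i}f\le4$. The function $f\mathbf 1_{\Omega^c}$ is essentially bounded, so [JMZ] applies to it. It remains to study
$$\mu=f\mathbf 1_\Omega\,dx.$$

For $y\in Q_i$ define, with $q$ running over dyadic squares,
$$\theta(y)=\sup_{y\in q\subset Q_i}\frac{\mu(q)}{\ell(q)},\qquad\Theta(y)=\sum_{y\in q\subset Q_i}\frac{\mu(q)}{\ell(q)}.$$
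Both are finite wherever $f^*$ is finite. The $L\log\log L$ hypothesis is used only to obtain
$$\int\big(1+\log_2(\Theta/\theta)\big)\,d\mu<\infty.\tag{13}$$

To prove (13), note that $\theta>\ell(Q_i)$ on $Q_i$. So the term of $\Theta$ with $\ell(q)=2^{-j}\ell(Q_i)$ is at most $\theta\min(1,2^{-j}f^*)$. This gives $\Theta/\theta\le3+\log_2f^*$. Where $f^*\le f^3$, the function $f\log_2(3+\log_2f^*)$ is at most $Cf\log\log(e^e+f)$. Elsewhere on $\Omega$ it is at most $C(f^*)^{1/2}$. This is integrable on $\Omega$, because $|\Omega|<\infty$ and $f^*$ is in weak $L^1$. So (13) holds.

Call a dyadic square $P$ *free* if $\ell(P)\le1$ and $P$ is not contained in any $Q_i$. A free square has $\mu(P)\le|P|$ and contains every $Q_i$ that it meets. If $x$ is a density point of $\Omega^c$, then all sufficiently small $P$ with $x\in3P$ are free. For $\lambda\ge1$ put
$$W_\lambda(x)=\sum_{P\text{ free},\ x\in3P}\frac{\mu(P\cap\{\theta>\lambda\ell(P)\})}{|P|}.$$
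For each $y$, at most $1+\log_2\lambda$ dyadic lengths $\ell$ satisfy $\ell<\theta(y)\le\lambda\ell$. So the termwise difference of $W_1$ and $W_\lambda$ has integral at most $9(1+\log_2\lambda)\|\mu\|$. Hence
$$\{W_\lambda=\infty\}=\{W_1=\infty\}\quad\text{up to a null set}.\tag{14}$$

Theorem 2 follows from the next two propositions. Apply the first to both directions of a frame.

### 5.3. Convergence

**Proposition 9.** *For a.e. $(x,\alpha)$ with $x\notin\Omega$ and $W_1(x)<\infty$, we have $\mu(R)/|R|\to0$ as $\operatorname{diam}R\to0$, over rectangles $R\ni x$ with a longest side in the direction $\alpha$.*

*Proof.* Choose a dyadic length $\ell$ with $\ell/2<\operatorname{diam}R\le\ell$. Then $R$ is covered by the nine dyadic squares $P$ of side $\ell$ with $x\in3P$, and its longest side exceeds $\ell/3$. So
$$\frac{\mu(R)}{|R|}\le\frac3\ell\sum_P\mathcal N(\mu|_P)(x,\alpha).$$
It suffices to show that $\mathcal N(\mu|_P)(x,\alpha)=o(\ell(P))$ as $\ell(P)\to0$, over free squares $P$ with $x\in3P$.

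Write $\ell=\ell(P)$. Split $\mu|_P=\nu_P+\sigma_P+\tau_P$ by restricting it, respectively, to
$$\{\theta>\ell\},\qquad\{\theta\le\ell<\Theta\},\qquad\{\Theta\le\ell\}.$$
By (1), for every positive measure $\sigma$, every $\alpha$ and every $\varepsilon>0$,
$$|\{x\in3P:\mathcal N\sigma(x,\alpha)>\varepsilon\ell\}|\le10\|\sigma\|/\varepsilon.\tag{15}$$
Below we apply the Borel–Cantelli lemma for each rational $\varepsilon>0$.

*The terms $\nu_P$.* Let $F=\{x:|x|\le m,\ W_1(x)\le m\}$. Then
$$\sum_{P\text{ free},\ |3P\cap F|\ge|P|}\|\nu_P\|\le\int_FW_1<\infty.$$
If $x$ is a density point of $F$, every sufficiently small free $P$ with $x\in3P$ occurs in this sum. By (15) and Borel–Cantelli, $\mathcal N\nu_P(x,\alpha)=o(\ell)$ for each $\alpha$ and a.e. $x\in F$. Now let $m\to\infty$.

*The terms $\sigma_P$.* At most $1+\log_2(\Theta/\theta)$ dyadic lengths lie in $[\theta,\Theta)$. So $\sum_P\|\sigma_P\|<\infty$ by (13). Again (15) and Borel–Cantelli give $\mathcal N\sigma_P(x,\alpha)=o(\ell)$ almost everywhere.

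*The terms $\tau_P$.* Write $\tau_P=\bar\tau_P+b_P$, where $\bar\tau_P$ is obtained by averaging $\tau_P$ over each $Q_i$. The density of $\bar\tau_P$ is at most $4\cdot\mathbf 1_{P\cap\Omega}$. Intersect a strip through $x$ with the parallel square of side $6\ell$ centred at $x$, which contains $P$. This gives
$$\mathcal N\bar\tau_P(x,\alpha)\le24\,\ell\,\sup\{A_{R'}\mathbf 1_\Omega:x\in R'\in\mathcal R_\alpha,\ \operatorname{diam}R'\le9\ell\}.$$
By [JMZ], this is $o(\ell)$ for each $\alpha$ and a.e. $x\notin\Omega$.

Since $\tau_P\le\mu$, Lemma 7 gives $\int_0^\pi\|b_P^\alpha\|_2^2\,d\alpha\le C\int\Theta\,d\tau_P$. By the $L^2$ bound for $M$,
$$|\{(x,\alpha):x\in3P,\ \mathcal Nb_P(x,\alpha)>\varepsilon\ell\}|\le\frac C{\varepsilon^2\ell}\int_{P\cap\{\Theta\le\ell\}}\Theta\,d\mu.$$
Over dyadic lengths we have $\sum_{\ell\ge\Theta}\Theta/\ell\le2$. So the sum of these bounds over all free $P$ is at most $C\varepsilon^{-2}\|\mu\|$. Borel–Cantelli gives $\mathcal Nb_P(x,\alpha)=o(\ell)$ for a.e. $(x,\alpha)$. ∎

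### 5.4. Divergence

**Proposition 10.** *For a.e. $(x,\alpha)$ with $W_1(x)=\infty$, we have $\overline D_\alpha f(x)=\infty$.*

*Proof.* Fix an integer $\lambda\ge1$, and let $E_\lambda=\{W_\lambda=\infty\}$. By (14), it suffices to show that $\overline D_\alpha f(x)\ge\lambda/16$ a.e. on $E_\lambda\times[0,\pi)$. The constants $c,C>0$ below depend only on $\lambda$.

**Step 1: the events.** For a free square $P$ of side $\ell$, now put
$$\nu_P=\mu|_{P\cap\{\theta>\lambda\ell\}},\qquad a_P=\|\nu_P\|/|P|\le1,$$
$$\mathcal A_P=\{(x,\alpha):2\ell<|x-c_P|<4\ell,\ \ \mathcal N\nu_P(x,\alpha)>\lambda\ell/2\}.$$
Every point of $P\cap\{\theta>\lambda\ell\}$ lies in a dyadic square $q\subset Q_i\subset P$ with $\mu(q)>\lambda\ell\,\ell(q)$. Then $\theta>\lambda\ell$ throughout $q$, so $\nu_P(q)=\mu(q)$. Each projection of $q$ lies in an open interval of length $2\ell(q)$. Hence $\nu_P^\alpha$ is carried by $O=\{M\nu_P^\alpha>\lambda\ell/2\}$, and (1) gives
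$$\frac{2\|\nu_P\|}{\lambda\ell}\le|O|\le\frac{4\|\nu_P\|}{\lambda\ell}.$$

An interval $I$ with $\nu_P^\alpha(I)>\lambda\ell|I|/2$ has length less than $2\ell$, because $a_P\le1$. It also meets the projection of $P$. So the lines corresponding to points of $O$ pass within $3\ell$ of $c_P$. Each meets the annulus $2\ell<|x-c_P|<4\ell$ in a set of length between $2\ell$ and $8\ell$. Thus, for every $\alpha$,
$$c\|\nu_P\|\le|\{x:(x,\alpha)\in\mathcal A_P\}|\le C\|\nu_P\|.\tag{16}$$

If $(x,\alpha)\in\mathcal A_P$, take such an interval $I$ containing $x^\alpha$. The rectangle $R=\{z:z^\alpha\in I,\ |(z-c_P)\cdot u(\alpha)|<4\ell\}$ satisfies
$$x\in R\in\mathcal R_\alpha,\qquad\operatorname{diam}R<9\ell,\qquad A_Rf>\lambda/16.\tag{17}$$

**Step 2: correlations.** Suppose that $\ell(P')\le\ell(P)$ and $\mathcal A_P\cap\mathcal A_{P'}\ne\varnothing$. Then $|c_P-c_{P'}|<8\ell(P)$. For a given $P'$, only boundedly many such $P$ have $\ell(P)<8\ell(P')$.

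If $\ell(P)\ge8\ell(P')$, then $|c_P-c_{P'}|\ge\frac32\ell(P)$, so $\operatorname{dist}(P,P')\ge\frac12\ell(P)$. Apply Lemma 8 to $2\nu_P/(\lambda\ell(P))$ and $2\nu_{P'}/(\lambda\ell(P'))$. Each line meets the annulus of $P'$ in length at most $8\ell(P')$, so
$$|\mathcal A_P\cap\mathcal A_{P'}|\le C\ell(P')\,\frac{\|\nu_P\|}{\ell(P)}\,\frac{\|\nu_{P'}\|}{\ell(P')}\,\frac1{\ell(P)}=Ca_P\|\nu_{P'}\|.\tag{18}$$

**Step 3: a density point.** Suppose that the assertion fails. Then there are $\delta>0$ and a set $\mathcal G\subset E_\lambda\times[0,\pi)$ of positive measure such that $A_Rf\le\lambda/16$ whenever $(x,\alpha)\in\mathcal G$, $x\in R\in\mathcal R_\alpha$ and $\operatorname{diam}R<\delta$.

By the density theorem and Fubini's theorem, there is a point $x_0$ that is a density point of $\{x:(x,\alpha)\in\mathcal G\}$ for all $\alpha$ in a set $S$ of positive measure. In particular, $x_0$ is a density point of $E_\lambda$. By dominated convergence,
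$$|(B(x_0,9\rho)\times S)\setminus\mathcal G|=o(\rho^2)\qquad(\rho\to0).\tag{19}$$

**Step 4: selection of squares.** Fix a small $\rho<\delta/18$. List the free squares contained in the open ball $B=B(x_0,\rho)$ in order of non-increasing size. Going through the list, select $P'$ if and only if
$$\sum_{\substack{P\text{ selected earlier}\\|c_P-c_{P'}|<8\ell(P)}}a_P\le1.\tag{20}$$
We claim that
$$\sum_{P\text{ selected}}a_P\mathbf 1_{B(c_P,11\ell(P))}(x)>1\qquad(x\in E_\lambda\cap B).$$
Indeed, all but finitely many of the squares occurring in $W_\lambda(x)$ are listed. If all of those listed are selected, the sum is infinite. Otherwise (20) fails for some $P'$ with $x\in3P'$. Every $P$ in that failed sum satisfies $|x-c_P|<11\ell(P)$, and the claim follows.

Integrating the claim, and using that $x_0$ is a density point of $E_\lambda$, we find a finite family $\mathcal P$ of selected squares with
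$$m:=\sum_{P\in\mathcal P}\|\nu_P\|\ge c\rho^2.$$

**Step 5: second moment.** Let $Z=\sum_{P\in\mathcal P}\mathbf 1_{\mathcal A_P}$. By (16), $\int_{\mathbb R^2\times S}Z\ge c|S|m$.

For fixed $P'\in\mathcal P$, sum $|\mathcal A_P\cap\mathcal A_{P'}|$ over the $P\in\mathcal P$ listed no later than $P'$. Those with $\ell(P)<8\ell(P')$ contribute at most $C\|\nu_{P'}\|$, by Step 2 and (16). The rest contribute at most $C\|\nu_{P'}\|$, by (18) and (20). Hence $\int Z^2\le Cm$. By Cauchy–Schwarz,
$$|\{Z>0\}\cap(\mathbb R^2\times S)|\ge c|S|^2m\ge c|S|^2\rho^2.$$

Every listed square has side less than $2\rho$. So $\{Z>0\}\subset B(x_0,9\rho)\times[0,\pi)$, and by (17) this set is disjoint from $\mathcal G$. For small $\rho$ this contradicts (19). ∎

This completes the proof of Theorem 2.
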